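# Total positivity, the lognormal law and free infinite divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a probability measure on the real line or on the unit circle is freely infinitely divisible whenever its Fourier transform is totally positive. On the line, this settles the problem of Bożejko and Hasebe on symmetric Meixner laws. A slightly stronger theorem extends the free infinite divisibility of the $q$-Gaussian moments to all $q>1$. On the circle, the criterion covers the wrapped normal law. We also prove that every lognormal law is infinitely divisible for free multiplicative convolution. Hence the classical Gaussian laws are freely infinitely divisible on all three groups $\mathbb R$, $\mathbb T$ and $(0,\infty)$.

## 1. Introduction

The real line, the unit circle and the positive half-line each carry a classical convolution and a free one. The classical Gaussian laws on these groups are the normal, the wrapped normal and the lognormal distributions. Belinschi, Bożejko, Lehner and Speicher [5] discovered that the normal law is also infinitely divisible for free additive convolution $\boxplus$. Their proof uses a differential equation particular to that law and its relatives.

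Arizmendi and Hasebe [3] isolated the underlying property, the univalence of the inverse reciprocal Cauchy transform. They named the corresponding class $\mathcal{UI}$ and found explicit members of it, among them some beta distributions. Further examples followed: $q$-Gaussians for $0\le q\le1$ [1], many beta, gamma and Student laws [13], and powers of free Poisson variables [14]. Bożejko and Hasebe [10] treated the logistic law and the Meixner laws
$$
\rho_t(dx)=C_t\,|\Gamma(t+ix)|^2\,dx
$$
for $t\le\frac12$. They left the case $t>\frac12$ open, and asked whether there is a general theory behind such examples.

This paper gives a general sufficient condition and takes up the two multiplicative groups. A real function $k$ on $\mathbb R$ or $\mathbb Z$ is *totally positive* if
$$
\det\big[k(x_i-y_j)\big]_{i,j=1}^n\ge0\qquad\text{whenever } x_1<\dots<x_n,\quad y_1<\dots<y_n .
$$
The basic example is $e^{-x^2}$. Our main results are the following.

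1. A probability measure on $\mathbb R$ with totally positive characteristic function is $\boxplus$-infinitely divisible (Corollary 3.2). This includes $\rho_t$ for every $t>0$.
2. A probability measure on $\mathbb T$ with totally positive Fourier coefficients is infinitely divisible for free multiplicative convolution $\boxtimes$ (Corollary 4.2). This includes every wrapped normal law.
3. Every lognormal law is $\boxtimes$-infinitely divisible (Theorem 5.2), although none is $\boxplus$-infinitely divisible (Proposition 5.5).

We also obtain an infinite-dimensional family of $\boxtimes$-infinitely divisible laws on the half-line, containing the gamma laws of shape at least $\frac12$.

The multiplicative statements do not follow formally from [5]. The exponential map does not carry $\boxplus$ to $\boxtimes$ in general. Anshelevich and Arizmendi [2] showed that it does so on a special class of measures, but the normal law is not in that class.

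Our proofs continue a Cauchy-type transform through the support and cut its domain along a curve on which it has the wrong sign. This idea comes from [10, Proposition 2.1], and the real part of the continued density was used for the same purpose in [14]. Here the curve is a level line of the argument of the density, and total positivity forces the transform to have a single singularity on the boundary of the resulting domain. The lognormal law needs a different argument, because its domain passes through infinitely many sheets. There we use an integral of the type studied by Mordell [18].

## 2. Preliminary results

We write $\mathbb C_+$, $\mathbb C_-$ and $\mathbb H$ for the upper, lower and right half-planes, and $\mathbb D$ for the unit disc. Logarithms and powers are principal. The letter $C$ denotes a positive constant, usually a normalizing one.

### 2.1. Additive convolution and the class $\mathcal{UI}$

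For a probability measure $\mu$ on $\mathbb R$, let $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$ on $\mathbb C_+$. The measure belongs to $\mathcal{UI}$ if $F_\mu$ is univalent and $F_\mu^{-1}$ continues to a univalent function on $\mathbb C_+$. The class $\mathcal{UI}$ is weakly closed, and its members are $\boxplus$-infinitely divisible [3, Section 5.1].

### 2.2. Multiplicative convolutions

For $\mu$ on $\mathbb T$ or on $(0,\infty)$, put
$$
\psi_\mu(z)=\int\frac{zx}{1-zx}\,\mu(dx),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad S_\mu(z)=\frac{1+z}{z}\,\psi_\mu^{-1}(z).
$$
We use two criteria of Bercovici and Voiculescu.

**(T)** A measure on $\mathbb T$ with nonzero mean is $\boxtimes$-infinitely divisible if and only if $\eta_\mu^{-1}(w)/w=e^{u(w)}$ near $0$, where $u$ is analytic in $\mathbb D$ and $\operatorname{Re}u\ge0$ [7].

**(P)** A measure on $(0,\infty)$ is $\boxtimes$-infinitely divisible if and only if $q\mapsto\log S_\mu(-q)$ continues analytically from $(0,1)$ to $\mathbb C_+$ with nonnegative imaginary part [8].

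Both classes are weakly closed. On $\mathbb T$ this follows from compactness and the continuity of $\boxtimes$. On $(0,\infty)$, weak convergence gives pointwise convergence of the $S$-transforms on $(-1,0)$, and Pick functions are closed under such limits.

### 2.3. Totally positive Fourier transforms

On the circle, densities are taken with respect to Haar measure, and we write $c=c(\xi)=(\xi+\xi^{-1})/2$. The next statement is the symmetric case of the theorems of Schoenberg [19] and Edrei [11]. Products may be empty, finite or infinite.

**Proposition 2.1.** *Let $\mu$ be a probability measure, not a point mass, whose Fourier transform is totally positive.*

(1) *On $\mathbb R$, it has a density $Ce^{-\gamma x^2}\prod_j(1+x^2/a_j^2)^{-1}$, where $\gamma\ge0$ and $\sum a_j^{-2}<\infty$.*

(2) *On $\mathbb T$, it has a density $Ce^{\kappa c}\prod_j(1+\beta_jc)\prod_k(1-\alpha_kc)^{-1}$, where $\kappa\ge0$, $0<\beta_j\le1$, $0<\alpha_k<1$ and $\sum\beta_j+\sum\alpha_k<\infty$.*

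*Proof.* Minors of orders one and two show that $\hat\mu$ is nonnegative, hence even, and log-concave. It is not constant, so it decays exponentially.

On $\mathbb R$, Schoenberg's theorem says that the reciprocal of the two-sided Laplace transform of $\hat\mu$ is $Ce^{-\gamma s^2+\delta s}\prod(1+\delta_js)e^{-\delta_js}$, with $\gamma\ge0$, real $\delta,\delta_j$ and $\sum\delta_j^2<\infty$. This function is even. Fourier inversion gives (1).

On $\mathbb T$, Edrei's theorem says that the density $\sum\hat\mu(n)\xi^n$ equals
$$
C\xi^le^{\kappa_+\xi+\kappa_-/\xi}\prod_j\frac{(1+b_j\xi)(1+b_j'/\xi)}{(1-d_j\xi)(1-d_j'/\xi)},
$$
with $l\in\mathbb Z$ and nonnegative summable parameters. It has no pole on $\mathbb T$ and is invariant under $\xi\mapsto1/\xi$. Pairing reciprocal zeros and reciprocal poles gives (2). ∎

### 2.4. Two lemmas on conformal maps

In both lemmas, $U$ is analytic in an open set $W\subset\mathbb C$, and $\Omega=\{z\in W:\operatorname{Re}U(z)>0\}$ is nonempty.

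**Lemma 2.2.** *Assume the following.*

(a) *If a sequence $(z_n)$ in $W$ has no accumulation point in $W$, then $U(z_n)$ does not converge to a point of $\mathbb H$.*

(b) *For some $T>0$, the function $U-T$ has at most one zero in $W$, counted with multiplicity.*

*Then $U$ maps $\Omega$ conformally onto $\mathbb H$.*

*Proof.* By (a), the map $U:\Omega\to\mathbb H$ is proper. It therefore takes every value in $\mathbb H$ the same finite, positive number of times. By (b), this number is one. ∎

**Lemma 2.3.** *Assume that there is a point $z_0\in\partial W$ with the following properties.*

(i) *Along every sequence in $W$ tending to a point of $(\partial W\cup\{\infty\})\setminus\{z_0\}$, the function $U$ is bounded and $\limsup\operatorname{Re}U\le0$.*

(ii) *In $W$ near $z_0$ we have $U=\varphi^{-m}-B$ and $|\arg\varphi|<\pi/(2m)$. Here $m>\frac12$, the functions $\varphi$ and $B$ are analytic in a full neighbourhood of $z_0$, and $\varphi$ has a simple zero at $z_0$.*

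*Then $U$ maps $\Omega$ conformally onto $\mathbb H$.*

*Proof.* Since $|U|\to\infty$ at $z_0$, condition (a) holds. Fix a small closed disc $\Delta$ centred at $z_0$, in which $\varphi$ has no other zero. By (i), $U$ is bounded on $W\setminus\Delta$.

For large $T$, every zero of $U-T$ thus lies in $\Delta$. It is then a zero, of the same multiplicity, of
$$
\varphi-(T+B)^{-1/m}.
$$
The second term tends to $0$ uniformly on $\Delta$ as $T\to\infty$. By Rouché's theorem this function has exactly one zero in $\Delta$, which gives (b). ∎

## 3. Probability measures on the real line

We prove the result for a class larger than that of Proposition 2.1.

**Theorem 3.1.** *Let $\mu$ have the probability density*
$$
f(x)=C\exp\Big(-\gamma x^2-\int\log\big(1+x^2/a^2\big)\,\nu(da)\Big),\tag{3.1}
$$
*where $\gamma\ge0$ and $\nu$ is a nonnegative measure on $(0,\infty)$ with $\int a^{-2}\nu(da)<\infty$. Suppose that either $\nu=0$, or the support of $\nu$ has a least point $a_1>0$ and $\nu(\{a_1\})\ge\frac12$. Then $\mu\in\mathcal{UI}$.*

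*Proof.* We first reduce to a finite product. Replace $e^{-\gamma x^2}$ by $(1+\gamma x^2/n)^{-n}$. If $\nu\ne0$, restrict it to $[a_1,n]$, move the mass of each interval $(a_1+\frac{k-1}n,a_1+\frac kn]$ to its right endpoint, and add mass $1/n$ at $a_1$.

The resulting functions converge to $f$ pointwise. If $\gamma>0$, they are dominated by $C(1+\gamma x^2)^{-1}$. If $\gamma=0$, integrability of $f$ gives $M:=\nu([a_1,b])>\frac12$ for some $b$, and for large $n$ they are dominated by $C(1+x^2/(b+1)^2)^{-M}$. As $\mathcal{UI}$ is weakly closed, we may assume
$$
f(z)=C\prod_{j=1}^N(1+z^2/a_j^2)^{-m_j},\qquad a_1<\dots<a_N,\quad m_j>0,\quad m:=m_1>\tfrac12 .
$$

This function is analytic in $\Sigma=\mathbb C\setminus\{iy:|y|\ge a_1\}$, and has the continuous argument
$$
\theta(z)=-\sum_j m_j\arg(1+z^2/a_j^2).
$$
The terms of the sum all have the same sign, so $|\theta(z)|\ge m|\arg(1+z^2/a_1^2)|$. The right side tends to $m\pi>\pi/2$ at every point of the lower slit other than its tip $z_0=-ia_1$. Define the open set
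$$
W=\mathbb C_+\cup\{z\in\Sigma:\operatorname{Im}z\le0,\ |\theta(z)|<\pi/2\}.
$$
Every finite boundary point of $W$ other than $z_0$ lies in $\Sigma\cap\mathbb C_-$ and satisfies $\operatorname{Re}f=0$.

Let $U=iG_\mu$. Then $\operatorname{Re}U>0$ in $\mathbb C_+$, and $\operatorname{Re}U=\pi f$ on $\mathbb R$. By reflection, $U$ continues to $W$ with
$$
U(z)=2\pi f(z)-\overline{U(\bar z)},\qquad z\in W\cap\mathbb C_-.\tag{3.2}
$$
Hence $\operatorname{Re}U<0$ at the finite boundary points other than $z_0$.

Next, move the contour in the integral defining $G_\mu$ to $\mathbb R-ia_1/2$. Dominated convergence shows that $U(z)\to0$ as $z\to\infty$ in $\mathbb C_+\cup\mathbb R$. Since $f(z)\to0$ at infinity in $\Sigma$, formula (3.2) gives the same limit in $W$. Thus Lemma 2.3(i) holds.

For (ii), take $B(z)=\overline{U(\bar z)}$ and
$$
\varphi(z)=(2\pi C)^{-1/m}(1+z^2/a_1^2)\prod_{j\ge2}(1+z^2/a_j^2)^{m_j/m}.
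$$
This is analytic near $z_0$ and has a simple zero there. In $W$ near $z_0$ we have $\arg\varphi=-\theta/m$ and $\varphi^{-m}=2\pi f$.

By Lemma 2.3, $G_\mu$ maps a domain containing $\mathbb C_+$ conformally onto $\mathbb C_-$. Therefore $w\mapsto G_\mu^{-1}(1/w)$ is a univalent continuation of $F_\mu^{-1}$ to $\mathbb C_+$. ∎

Combining this with Proposition 2.1(1), we obtain the first main result.

**Corollary 3.2.** *Every probability measure on $\mathbb R$ with totally positive characteristic function belongs to $\mathcal{UI}$, and so is $\boxplus$-infinitely divisible.*

**Example 3.3.**

(1) The product formula
$$
|\Gamma(t+ix)|^2=\Gamma(t)^2\prod_{n\ge0}\big(1+x^2/(t+n)^2\big)^{-1}
$$
shows that $\rho_t\in\mathcal{UI}$ for all $t>0$. Thus every marginal of the symmetric Meixner process is both classically and freely infinitely divisible.

(2) Since $\cosh\pi x=\prod_{n\ge1}(1+x^2/(n-\frac12)^2)$, the density $C(\cosh\pi x)^{-r}$ is in $\mathcal{UI}$ for all $r\ge\frac12$. The cases $r=1,2$ are in [10], where the others are posed as a problem.

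(3) A symmetric generalized hyperbolic density has the form $Cu^{-r/2}K_r(\sqrt u)$, with $u=\alpha^2(\delta^2+x^2)$ and $\alpha,\delta>0$. We have
$$
-\frac{d}{du}\log\big(u^{-r/2}K_r(\sqrt u)\big)=\frac ru+\frac{K_{r-1}(\sqrt u)}{2\sqrt u\,K_r(\sqrt u)} .
$$
For $r>0$, the last term is the Stieltjes transform of a positive measure on $(0,\infty)$ [12]. So (3.1) holds with $a_1=\delta$ and $\nu(\{a_1\})=r$, and the law is in $\mathcal{UI}$ for $r\ge\frac12$. The case $r=1$ is the symmetric normal inverse Gaussian law.

**Remark 3.4.** Neither the condition on $\nu$ nor symmetry can simply be dropped.

As $r\to0$, the laws in (2) converge after rescaling to the Laplace law. That law is not $\boxplus$-infinitely divisible, because its density is positive but not analytic at $0$ (see [15, Section 2.3]). Since $\boxplus$-infinite divisibility is preserved under weak limits, (2) fails for small $r$. We have not determined the exact threshold.

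Likewise, the asymmetric Meixner densities $Ce^{bx}|\Gamma(\frac12+ix)|^2$ converge after rescaling to the exponential law as $b\uparrow\pi$. The exponential law is not $\boxplus$-infinitely divisible [13], so neither are these laws for $b$ near $\pi$.

The $q$-Gaussian moment of order $2n$ is $\sum q^{\operatorname{cr}(P)}$, where $P$ runs over the pairings of $2n$ points and $\operatorname{cr}$ counts crossings. The odd moments vanish. The free cumulant of order $2n$ is the same sum restricted to connected pairings [16]; we denote it by $c_n(q)$.

**Corollary 3.5.** *For every $q>1$, some measure in $\mathcal{UI}$ has the $q$-Gaussian moments. Consequently, $(c_{n+1}(q))_{n\ge0}$ is a Stieltjes moment sequence if and only if $q\ge0$.*

*Proof.* Let $q>1$. Askey [4] showed that the polynomials defined by $h_{n+1}=2xh_n-(q^n-1)h_{n-1}$ are orthogonal for the density
$$
C(1+x^2)^{-1/2}\prod_{k\ge1}\Big(1+\frac{4q^kx^2}{(1+q^k)^2}\Big)^{-1}.
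$$
Under this law, $2x/\sqrt{q-1}$ has Jacobi parameters $(q^n-1)/(q-1)$, and hence has the $q$-Gaussian moments. The density is of the form (3.1) with $a_1=1$ and $\nu(\{1\})=\frac12$, because $(1+q^k)^2>4q^k$. This proves the first assertion.

For a $\boxplus$-infinitely divisible law with all moments finite, the free cumulants of orders $2,3,\dots$ form the moment sequence of a positive measure, by the free Lévy–Khintchine formula and [6]. For a symmetric law, those of even order therefore form a Stieltjes moment sequence. This applies for $q>1$ by the above, and for $0\le q\le1$ by [1] and [5]. For $q<0$ we have $c_2(q)=q<0$. ∎

## 4. Probability measures on the unit circle

**Theorem 4.1.** *Let $\mu$ have the probability density*
$$
f=Ce^{\kappa c}\prod_j(1+\beta_jc)^{n_j}\prod_k(1-\alpha_kc)^{-m_k}\tag{4.1}
$$
*on $\mathbb T$, where $\kappa\ge0$, $1\ge\beta_1>\beta_2>\dots>0$, $1>\alpha_1>\alpha_2>\dots>0$, all exponents are positive, and $\sum n_j\beta_j+\sum m_k\alpha_k<\infty$. Suppose that $n_1\ge\frac12$ if the first product is nonempty, and that $m_1\ge\frac12$ if the second is nonempty. Then $\mu$ is $\boxtimes$-infinitely divisible.*

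*Proof.* We can approximate $f$ uniformly on $\mathbb T$ as follows: truncate the products, replace $e^{\kappa c}$ by $(1+\kappa c/n)^n$, perturb $\beta_1,n_1,m_1$, and insert in any empty product a factor with exponent $1$ and a small parameter. So we may assume that $\kappa=0$, both products are finite and nonempty, $\beta_1<1$, and $n_1,m_1>\frac12$.

The map $\xi\mapsto c(\xi)$ takes $\{|\xi|>1\}$ conformally onto $\mathbb C\setminus[-1,1]$. As a function of $c$, the density is analytic outside the slits $(-\infty,-1/\beta_1]$ and $[1/\alpha_1,\infty)$, with argument
$$
\theta=\sum_jn_j\arg(1+\beta_jc)+\sum_km_k\big(-\arg(1-\alpha_kc)\big).
$$
Every term has the sign of $\operatorname{Im}c$. Hence $\liminf|\theta|\ge\pi\min(n_1,m_1)>\pi/2$ at every point of the slits except their tips. The same bound holds as $c\to\infty$, because
$$
|\arg(1+\beta_1c)|+|\arg(1-\alpha_1c)|\to\pi .
$$

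Let $W$ be the union of $\overline{\mathbb D}$ and the set of $\xi$ with $|\xi|>1$, $c(\xi)$ outside the slits, and $|\theta|<\pi/2$. This set is open and bounded. Let $\xi_-<-1$ and $\xi_+>1$ correspond to the two tips. On $\partial W\setminus\{\xi_+\}$ we have $\operatorname{Re}f=0$; at $\xi_-$ this holds because $f$ vanishes there.

Put $U=1+2\psi_\mu$. Its real part in $\mathbb D$ is the Poisson integral of $f$, and is positive. Since $\mu$ is symmetric, $U$ continues to $W$ by
$$
U(\xi)=2f(\xi)-U(1/\xi),\qquad |\xi|>1 .
$$
So Lemma 2.3(i) holds with $z_0=\xi_+$. Condition (ii) holds with $m=m_1$, $B(\xi)=U(1/\xi)$ and $\varphi=(2f)^{-1/m}$, which is $1-\alpha_1c(\xi)$ times a nonvanishing analytic function near $\xi_+$.

It follows that $\eta_\mu=(U-1)/(U+1)$ maps a domain $\Omega\supset\mathbb D$ conformally onto $\mathbb D$, with $\eta_\mu(0)=0$. In particular, $\mu$ has nonzero mean.

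Let $w\in\mathbb D$ and $\xi=\eta_\mu^{-1}(w)$. If $|\xi|<1$, the Schwarz lemma gives $|w|\le|\xi|$. If $|\xi|\ge1$, this inequality is trivial. Hence $\eta_\mu^{-1}(w)/w$ is analytic in $\mathbb D$ and has modulus at least $1$. Criterion (T) applies. ∎

Proposition 2.1(2) now gives the second main result.

**Corollary 4.2.** *Every probability measure on $\mathbb T$ with totally positive Fourier coefficients is $\boxtimes$-infinitely divisible.*

**Example 4.3.** The wrapped normal law of variance $t$ has Fourier coefficients $q^{n^2}$, where $q=e^{-t/2}$. By Jacobi's triple product, its density is
$$
\sum_{n\in\mathbb Z}q^{n^2}\xi^n=C\prod_{j\ge1}\Big(1+\frac{2q^{2j-1}}{1+q^{4j-2}}\,c\Big).
$$
So it is $\boxtimes$-infinitely divisible for every $t>0$. (A related theta function is the key to [1].) The theorem also covers the von Mises densities $Ce^{\kappa c}$, and the circular Jacobi densities $C|1+\xi|^{2s}$ for $s\ge\frac12$.

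On the circle, classical convolutions can be handled as well.

**Corollary 4.4.** *Every finite classical convolution of laws with densities $Ce^{\kappa c}\prod_j(1+\beta_jc)$, with parameters as in Proposition 2.1(2), is $\boxtimes$-infinitely divisible. In particular, this holds for convolutions of wrapped normal and von Mises laws.*

*Proof.* By approximation, we may assume that each density is a finite product with $\kappa=0$. For a common large $N$, each $\xi^Nf(\xi)$ is then a polynomial whose zeros are real and nonpositive. Classical convolution multiplies the coefficients termwise. By Maló's theorem [17], the termwise product of two such polynomials again has only real nonpositive zeros. The convolved density is symmetric, so it is of the form $C\prod(1+\beta_jc)$, and Theorem 4.1 applies. ∎

## 5. Probability measures on the positive half-line

Let $X$ have law $\mu$ on $(0,\infty)$, and put $V=-\log X$. In the strip $|\operatorname{Im}\zeta|<\pi$, define
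$$
\Phi(\zeta)=-\psi_\mu(-e^\zeta)=\mathbb E\Big[\frac1{1+e^{V-\zeta}}\Big].\tag{5.1}
$$
This function maps $\mathbb R$ increasingly onto $(0,1)$, with $\Phi'>0$. In the strip, $\operatorname{Im}\Phi(\zeta)$ has the sign of $\operatorname{Im}\zeta$.

**Lemma 5.1.** *Suppose that $\Phi$ continues analytically to an open set $W\subset\mathbb C_+$ containing $\{0<\operatorname{Im}\zeta<\pi\}$, and that it maps $\{\zeta\in W:\operatorname{Im}\Phi>0\}$ conformally onto $\mathbb C_+$. Then $\mu$ is $\boxtimes$-infinitely divisible.*

*Proof.* The inverse map $Q$ on $\mathbb C_+$ continues the real inverse of $\Phi$ on $(0,1)$. By the definition of the $S$-transform,
$$
\log S_\mu(-q)=Q(q)-\log\frac q{1-q}.
$$
Let $q\in\mathbb C_+$ and $y=\operatorname{Im}Q(q)>0$. By (P), it suffices to show that $\arg\frac q{1-q}\le y$. This is clear if $y\ge\pi$.

If $y<\pi$, then (5.1) expresses $q$ as an average of points $w/(1+w)$ with $\arg w=y$. These points lie on a circular arc from $0$ to $1$. The region between this arc and $[0,1]$ is convex, and it is described by $0\le\arg\frac q{1-q}\le y$. ∎

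### 5.1. The lognormal law

**Theorem 5.2.** *If $\log X$ is normally distributed, then the law of $X$ is $\boxtimes$-infinitely divisible.*

*Proof.* Dilations preserve $\boxtimes$-infinite divisibility, so we may assume that $V$ has the density $g(v)=(2\pi\sigma^2)^{-1/2}e^{-v^2/(2\sigma^2)}$. We write $\zeta=x+iy$.

*Step 1: continuation of $\Phi$.* The Mellin transform of $(1+u)^{-1}$ is $\pi/\sin\pi s$. Applying Mellin inversion to $1-\Phi(\zeta)=\mathbb E[(1+e^{\zeta-V})^{-1}]$ gives
$$
1-\Phi(\zeta)=\frac12\int_{\mathbb R}\frac{e^{\sigma^2s^2/2-s\zeta}}{\sin\pi s}\,dt,\qquad s=a+it,\tag{5.2}
$$
for any $a\in(0,1)$. The right side is entire in $\zeta$, so $\Phi$ is entire. Two identities follow directly from (5.2):
$$
\Phi(\zeta)=\Phi(\zeta-2\pi i)+2\pi i\,g(\zeta-\pi i),\tag{5.3}
$$
$$
\operatorname{Im}\Phi(x+iy)=\frac12\int_{\mathbb R}e^{\sigma^2s^2/2-sx}\,\frac{\sin ys}{\sin\pi s}\,dt .\tag{5.4}
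$$

The symmetry of $V$ gives $\Phi(-\bar\zeta)=1-\overline{\Phi(\zeta)}$, so $\operatorname{Im}\Phi$ is even in $x$. Taking $a=\frac12$ in (5.2) and using this symmetry, we see that $\Phi$ is bounded in every horizontal strip of finite width. Moreover, it tends there uniformly to $1$ as $x\to+\infty$ and to $0$ as $x\to-\infty$.

*Step 2: a boundary curve.* Define $b(0)=\infty$ and
$$
b(x)=\begin{cases}\dfrac{3\pi\sigma^2}{2x},&0<x\le\sigma^2,\\[2mm] \pi+\dfrac{\pi\sigma^2}{2x},&x\ge\sigma^2 .\end{cases}
$$
The two expressions agree at $x=\sigma^2$, and $b>\pi$. We claim that $\operatorname{Im}\Phi(x+ib(x))\le0$ for all $x>0$.

Suppose first that $x<\sigma^2$. In (5.4), take $y=b(x)$ and $a=x/\sigma^2$. Then $ay=3\pi/2$, so that
$$
\sin ys=-\cosh yt,\qquad \frac{\sigma^2s^2}2-sx=-\frac{x^2}{2\sigma^2}-\frac{\sigma^2t^2}2 .
$$
Taking real parts in (5.4), we obtain
$$
\operatorname{Im}\Phi(x+iy)=-\frac12e^{-x^2/(2\sigma^2)}\int_{\mathbb R}e^{-\sigma^2t^2/2}\cosh(yt)\,\frac{\sin(\pi a)\cosh(\pi t)}{|\sin\pi(a+it)|^2}\,dt<0 .
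$$

Suppose next that $x\ge\sigma^2$. Then $y=b(x)\in(\pi,3\pi/2]$, so $\operatorname{Im}\Phi(\zeta-2\pi i)<0$. Also, $\operatorname{Re}g(\zeta-\pi i)$ is a multiple of $\cos(x(y-\pi)/\sigma^2)=\cos(\pi/2)=0$. The claim follows from (5.3).

Set
$$
W=\{x+iy:0<y<b(|x|)\}.
$$
We have shown that $\operatorname{Im}\Phi\le0$ on $\partial W$.

*Step 3: behaviour as $y\to\infty$.* Let $|x|\le2$, and choose the integer $k$ with $y-2\pi k\in[-\pi,\pi)$. For large $y$, iteration of (5.3) gives
$$
\Phi(\zeta)=\Phi(\zeta-2\pi ik)+2\pi i\sum_{j=0}^{k-1}g\big(\zeta-(2j+1)\pi i\big).
$$
The first term is bounded, whereas $|g(\zeta-\pi i)|\to\infty$. For $1\le j<k$ we have $0\le y-(2j+1)\pi\le y-3\pi$, and hence
$$
\big|g(\zeta-(2j+1)\pi i)\big|\le e^{-2\pi(y-2\pi)/\sigma^2}\,|g(\zeta-\pi i)| .
$$
Since $k=O(y)$, we conclude that
$$
\Phi(\zeta)=ie^{L(\zeta)},\qquad L(\zeta)=\log\frac{\sqrt{2\pi}}\sigma-\frac{(\zeta-\pi i)^2}{2\sigma^2}+\varepsilon(\zeta).\tag{5.5}
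$$
Here $\varepsilon$ is analytic for large $y$, and tends to $0$ as $y\to\infty$, uniformly for $|x|\le2$. By Cauchy's estimate, $\varepsilon'\to0$ uniformly for $|x|\le1$.

*Step 4: univalence.* We apply Lemma 2.2 to $U=-i\Phi$ on $W$. A sequence with no accumulation point in $W$ has a subsequence of one of three kinds.

- It tends to a point of $\partial W$, where $\operatorname{Im}\Phi\le0$.
- It has $y$ bounded and $|x|\to\infty$. Then $\Phi$ accumulates only at $0$ and $1$.
- It has $y\to\infty$. Then $x\to0$, and $|\Phi|\to\infty$ by (5.5).

This proves (a).

For (b), fix $Y$ so large that $W\cap\{y>Y\}$ lies in the half-strip $P=\{|x|<1,\ y>Y\}$. Increasing $Y$ if necessary, we have on $P$
$$
\operatorname{Im}L'(\zeta)=-\frac{y-\pi}{\sigma^2}+\operatorname{Im}\varepsilon'(\zeta)<0,\qquad |\varepsilon(\zeta)|<\frac\pi2 .
$$
As $P$ is convex, the first inequality implies that $L$ is injective on $P$. On $W\cap P$ we have $|x|y<3\pi\sigma^2/2$, so
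$$
|\operatorname{Im}L|\le\frac{|x|(y-\pi)}{\sigma^2}+|\varepsilon|<2\pi .
$$

Now take $T$ larger than the supremum of $|\Phi|$ over $\{0\le y\le Y\}$. Any solution of $U=T$ in $W$ lies in $P$ and satisfies $e^L=T$. The last bound forces $L=\log T$. There is at most one such point, and it is a simple zero of $U-T$. So (b) holds.

By Lemma 2.2, $\Phi$ maps $\{\zeta\in W:\operatorname{Im}\Phi>0\}$ conformally onto $\mathbb C_+$. Lemma 5.1 completes the proof. ∎

### 5.2. A class of hyperbolically completely monotone densities

The method of Sections 3 and 4 also works on the half-line when a single sheet suffices. The densities below are hyperbolically completely monotone in the sense of Bondesson [9], and so are classically infinitely divisible.

**Theorem 5.3.** *Let $p,q\ge\frac12$, and let $s_j,t_k>1$ and $m_j,n_k>0$ be finitely many numbers. The law with density*
$$
C\,\frac{x^{p-1}}{(1+x)^{p+q}}\prod_j\Big(1+\frac x{s_j}\Big)^{-m_j}\prod_k\Big(1+\frac1{t_kx}\Big)^{-n_k},\qquad x>0,
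$$
*is $\boxtimes$-infinitely divisible.*

*Proof.* We may assume $p,q>\frac12$. The density of $V$ is
$$
g(z)=Ce^{qz}(1+e^z)^{-p-q}\prod_j(1+e^{-z}/s_j)^{-m_j}\prod_k(1+e^z/t_k)^{-n_k}.
$$
It is analytic for $|\operatorname{Im}z|<\pi$, and decays exponentially as $|\operatorname{Re}z|\to\infty$. Let $\theta$ be the continuous argument of $g$ that vanishes on $\mathbb R$.

For $0<\operatorname{Im}z<\pi$, the first product contributes nonnegatively to $\theta$, and the second nonpositively. Let $z\to x+\pi i$. If $x<0$, the contribution of the second product tends to $0$, so $\liminf\theta\ge q\pi$. If $x>0$, that of the first tends to $0$, so $\limsup\theta\le-p\pi$. Put
$$
W=\{0<\operatorname{Im}\zeta\le\pi\}\cup\{\pi<\operatorname{Im}\zeta<2\pi,\ |\theta(\zeta-\pi i)|<\pi/2\}.
$$
The closure of $W$ meets the line $\operatorname{Im}\zeta=2\pi$ only at $z_0=2\pi i$.

As a function of $v$, the kernel $(1+e^{v-\zeta})^{-1}$ has a pole at $v=\zeta-\pi i$ with residue $-1$. Hence $\Phi$ continues to $W$, and (5.3) holds for $\pi<\operatorname{Im}\zeta<2\pi$ with the present $g$. It follows that $\operatorname{Im}\Phi\le0$ on $\partial W\setminus\{z_0\}$.

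Moving the contour in (5.1) slightly upward shows that $\Phi$ tends to $0$ or $1$ as $\operatorname{Re}\zeta\to\mp\infty$, uniformly for $0\le\operatorname{Im}\zeta\le\pi$. By (5.3), the same is true in $W$. Thus $U=-i\Phi$ satisfies Lemma 2.3(i).

Condition (ii) holds with $m=p+q$, $B(\zeta)=i\Phi(\zeta-2\pi i)$ and $\varphi=(2\pi g(\zeta-\pi i))^{-1/m}$, which is $1-e^\zeta$ times a nonvanishing analytic function near $z_0$. Lemmas 2.3 and 5.1 now apply. ∎

**Example 5.4.** Empty products give the beta prime laws with $p,q\ge\frac12$. Rescaling and letting $q\to\infty$ or $p\to\infty$ gives the gamma and inverse gamma laws of shape at least $\frac12$. In particular, the exponential law and the positive $\frac12$-stable law are $\boxtimes$-infinitely divisible.

### 5.3. Failure of additive divisibility

We end by showing that $\boxtimes$ cannot be replaced by $\boxplus$ in Theorem 5.2.

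**Proposition 5.5.** *No nondegenerate lognormal law is $\boxplus$-infinitely divisible.*

*Proof.* Suppose that the lognormal law $\mu$, with density $f$, is $\boxplus$-infinitely divisible. Then $F_\mu^{-1}$ continues to an analytic function $H$ on $\mathbb C_+$. By results of Huang, recalled in [15, Section 2.3], there is a continuous function $v\ge0$ on $\mathbb R$ such that
$$
F_\mu(\mathbb C_+)=\{\operatorname{Im}H>0\}=\{w:\operatorname{Im}w>v(\operatorname{Re}w)\},
$$
and $F_\mu$ extends to a homeomorphism of $\mathbb R$ onto the graph of $v$.

Since $f$ is positive exactly on $(0,\infty)$, the set $\{v>0\}$ is an interval. Therefore $D=\{0<\operatorname{Im}w<v(\operatorname{Re}w)\}$ is connected. By the open mapping theorem, $H(D)\subset\mathbb C_-$.

The function $G_\mu$ is bounded on $\mathbb C_+$, because $f$ is integrable and Lipschitz. It continues through $(0,\infty)$ to $\mathbb C_-$ as $\overline{G_\mu(\bar z)}-2\pi if(z)$. This continuation is bounded too: after a dilation,
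$$
|f(re^{i\phi})|=Cr^{-1}\exp\Big(\frac{\phi^2-\log^2r}{2\sigma^2}\Big),\qquad -\pi<\phi<0 .
$$
The identity $G_\mu(H(w))=1/w$ continues across the graph of $v$ to $D$. Hence $1/w$ is bounded on $\mathbb C_+$, which is absurd. ∎
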